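\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CP}[2]{\ensuremath{#1\,\square\,#2}}
\newcommand{\tw}[1]{\ensuremath{\textup{\textsf{tw}}(#1)}}
\newcommand{\hang}[1]{\ensuremath{\textup{\textsf{hang}}(#1)}}
\newcommand{\verts}[1]{\ensuremath{\textup{\textsf{v}}(#1)}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}

\title[Cartesian Products with Bounded Hadwiger Number]{Cartesian Products with Bounded\\ Hadwiger Number: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{Hadwiger number} of a graph is the order of its largest complete minor. Wood proved that the Cartesian product of two non-trivial connected graphs has bounded Hadwiger number exactly when:
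\begin{itemize}
\item one factor has bounded order and the other has bounded treewidth, or
\item each factor is a cycle, or a path with a graph of bounded order attached at each end.
\end{itemize}
This paper gives a short proof of Wood's theorem. It needs only Menger's Theorem, the duality between treewidth and brambles, and elementary facts about embedded graphs. It also recovers, with smaller constants, Wood's description of the product of two large graphs as a grid with at most two vortices.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Hadwiger number} $\eta(G)$ of a graph $G$ is the largest $t$ such that $K_t$ is a minor of $G$. For arbitrary graphs, the structure forced by a bound on $\eta$ is described by a deep theorem of Robertson and Seymour \cite{RS16}. For Cartesian products, Wood \cite[Theorem~11.8]{Wood} found a description that can be read off from the factors. If $G$ and $H$ are connected and neither is a single vertex, then $\eta(\CP{G}{H})$ is bounded exactly when:
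\begin{itemize}
\item one factor has bounded order and the other has bounded treewidth, or
\item both factors have bounded hangover.
\end{itemize}
Hangover is defined in Section~\ref{sec:Prelim}. It measures how much must be attached to the two ends of a path to obtain the graph, and is zero for cycles. When both factors are large, it follows that a product with bounded Hadwiger number is a planar grid with one vortex, a cylindrical grid with two vortices, or a toroidal grid \cite[Theorem~11.5]{Wood}.

This paper gives short proofs of both statements (Theorems~\ref{thm:Main} and~\ref{thm:Grids}). As far as we know, the simplest previous proof is Wood's, with later results substituted for two of the tools that it imports. That proof has three parts, and we simplify each of them.
\begin{itemize}
\item \emph{The factors have bounded treewidth.} Wood deduces this from the Grid Minor Theorem \cite{RS5,DJGT}. Reed and Wood \cite{RW} gave a direct proof, using the Lov\'asz Local Lemma and the edge bound for $K_t$-minor-free graphs. Section~\ref{sec:Edge} keeps their plan but replaces both tools by a pigeonhole argument.
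\item \emph{Large factors have bounded hangover.} This is the longest part of Wood's proof. It treats trees first, using an inductive partition theorem for weighted trees, and then passes to general graphs through a carefully optimised spanning tree. Section~\ref{sec:Large} replaces all this by two lemmas, in which any spanning tree will do. The main idea is to route the branch sets according to depth in the tree.
\item \emph{Bounded hangover is sufficient.} Wood appeals to the bound of Joret and Wood \cite{JW} for embedded graphs with vortices. Section~\ref{sec:Hang} reduces the case needed here to outerplanar graphs.
\end{itemize}
Borrowed ideas are credited where they are used. Table~\ref{tab:Bounds} shows that none of the bounds in Wood's proof gets worse. Our treewidth bound is, however, weaker than the polynomial bound in \cite{RW}. For related work on minors and treewidth in products, see \cite{DMWW,HW,Kaul}.

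\begin{table}[hbt]
\caption{Bounds obtained from $\eta(\CP{G}{H})\leq c$.}
\label{tab:Bounds}
\begin{tabular}{lcc}
\hline
 & Wood \cite{Wood} & this paper\\\hline
treewidth of each factor & $2^{4c^4}$ & $c^{c^2}$\\
order from which a factor is `large' & $2c^2-c+2$ & $2c^2-c$\\
hangover, if both factors are large & $8c+9$ & $2c$\\
vortex width, planar grid & $2(8c+9)^2$ & $8c^2$\\
vortex width, cylindrical grid & $16c+18$ & $4c$\\\hline
\end{tabular}
\end{table}

\section{Preliminaries}
\label{sec:Prelim}

Graphs are finite and simple; see \cite{Diestel} for undefined terms and standard facts. We write $\verts{G}:=|V(G)|$ and $[n]:=\{1,\dots,n\}$. A set of vertices is \emph{connected} if it is non-empty and induces a connected subgraph. Two disjoint sets are \emph{adjacent} if some edge joins them.

\subsection{Products, Hangover and Vortices}

The \emph{product} \CP{G}{H} has vertex set $V(G)\times V(H)$. Two vertices are adjacent if they agree in one coordinate and are adjacent in the other.

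A path in a connected graph $G$ is \emph{clean} if its internal vertices have degree $2$ in $G$ and its edges are bridges of $G$. The \emph{hangover} \hang{G} is $0$ if $G$ is a path or a cycle. Otherwise it is the least $h$ for which $G$ has a clean path $P$ (possibly a single vertex) such that every component of $G-E(P)$ has at most $h$ vertices.

Let $(u_1,\dots,u_k)$ be a facial cycle of an embedded graph. To add a \emph{vortex of width at most $w$} in this face is to add new vertices and edges for which there are \emph{bags} $S_1,\dots,S_k$ with the following properties. Each $S_i$ contains $u_i$ and consists of at most $w$ vertices, each of them new or on the cycle. Every new vertex, every new edge and every edge of the cycle lies within some bag. The bags containing any one vertex are cyclically consecutive.

\subsection{Graph Minors}

A graph has a $K_t$-minor if and only if it contains $t$ disjoint, pairwise adjacent, connected sets, called \emph{branch sets}. By Euler's formula, planar graphs have $\eta\leq4$ and toroidal graphs have $\eta\leq7$. We find most of our clique minors by the following standard observation.

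\begin{lemma}
\label{lem:Cross}
Let $X_1,\dots,X_n,Y_1,\dots,Y_n$ be disjoint connected sets in a graph $M$, such that every $X_i$ is adjacent to every $Y_j$. Then $\eta(M)\geq n+1$.
\end{lemma}

\begin{proof}
Use the branch sets $X_n$, $Y_n$, and $X_i\cup Y_i$ for $i<n$.
\end{proof}

\subsection{Treewidth and Brambles}

Let \tw{G} denote the treewidth of $G$. Recall that $\eta(G)\leq\tw{G}+1$, and that outerplanar graphs have treewidth at most $2$.

A \emph{projection of width $w$} from a graph $M$ to a graph $\Gamma$ is a map $\pi:V(M)\to V(\Gamma)$ that sends adjacent vertices to equal or adjacent vertices, and under which each vertex has at most $w$ preimages. Replacing each bag of a tree decomposition of $\Gamma$ by its preimage gives a tree decomposition of $M$. Hence
\begin{equation}
\label{eqn:Project}
\eta(M)\leq\tw{M}+1\leq w\,(\tw{\Gamma}+1)\enspace.
\end{equation}

A \emph{bramble} is a family of connected sets, any two of which have a connected union. Its \emph{order} is the least size of a set of vertices that meets every member. We use two textbook theorems.
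\begin{itemize}
\item \emph{Treewidth duality} (Seymour and Thomas \cite{ST}; see \cite{BD} for a short proof). Every graph $G$ has a bramble of order $\tw{G}+1$.
\item \emph{Menger's Theorem.} If no set of fewer than $k$ vertices meets every path between two sets $X$ and $Y$, then there are $k$ disjoint paths between $X$ and $Y$.
\end{itemize}

\section{Product of a General Graph and an Edge}
\label{sec:Edge}

In this section we bound \tw{G} in terms of $\eta(\CP{G}{K_2})$, where $V(K_2)=\{1,2\}$. Following Reed and Wood \cite{RW}, we place well-linked connected sets in one copy of $G$, and join them by disjoint paths in the other copy. The first lemma is a variant of \cite[Lemma~3.2]{RW}. By not requiring the sets to be paths, we avoid having to find a path that meets the whole bramble.

\begin{lemma}
\label{lem:Linked}
Let $t,k\geq1$. If $\tw{G}\geq tk-1$, then $G$ has disjoint connected sets $X_1,\dots,X_t$, any two of which are joined by $k$ disjoint paths.
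\end{lemma}

\begin{proof}
Fix a bramble of order at least $tk$. Suppose that $i\leq t$, that $X_1,\dots,X_{i-1}$ have been chosen, and that the members of the bramble avoiding them form a family $\RR$ of order at least $(t-i+1)k$. The union of $\RR$ is connected. Let $X_i$ be a minimal connected subset of this union such that the family $\BB_i$ of members of $\RR$ meeting $X_i$ has order at least $k$. Choose $x\in X_i$ such that $X_i\setminus\{x\}$ is connected or empty. By minimality, $k-1$ vertices suffice to meet the members of $\BB_i$ that meet $X_i\setminus\{x\}$, and the other members contain $x$. So $\BB_i$ has order exactly $k$. Thus $\RR\setminus\BB_i$ has order at least $(t-i)k$, and the construction continues.

Let $i\neq j$, and let $Z$ be a set of fewer than $k$ vertices. Some $B\in\BB_i$ and some $B'\in\BB_j$ avoid $Z$. The connected set $B\cup B'$ contains a path between $X_i$ and $X_j$. Now apply Menger's Theorem.
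\end{proof}

Next we select disjoint paths. The strategy of choosing one path at a time, while keeping a fixed fraction of every other family, comes from the proof of the Grid Minor Theorem by Diestel et al.~\cite{DJGT}.

\begin{lemma}
\label{lem:Select}
Let $n\geq2$ and $\eta(\CP{G}{K_2})\leq n$. Let each of $\QQ_1,\dots,\QQ_m$ be a set of $n^{m-1}$ disjoint paths in $G$. Then there are disjoint paths $Q_1\in\QQ_1,\dots,Q_m\in\QQ_m$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let $k:=n^{m-2}$. For $i<m$, say that $Q\in\QQ_m$ \emph{blocks} $\QQ_i$ if fewer than $k$ paths in $\QQ_i$ avoid $Q$. Suppose that $n$ paths block the same $\QQ_i$. Then at least $nk-n(k-1)=n$ paths in $\QQ_i$ meet all of them. Placing the former paths in one copy of $G$ and the latter in the other, Lemma~\ref{lem:Cross} gives $\eta(\CP{G}{K_2})\geq n+1$, a contradiction.

Since $(m-1)(n-1)<n^{m-1}$, some $Q_m\in\QQ_m$ therefore blocks no $\QQ_i$. Keep $k$ paths avoiding $Q_m$ in each $\QQ_i$ with $i<m$, and apply induction.
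\end{proof}

\begin{lemma}
\label{lem:Treewidth}
If $n\geq2$ and $\eta(\CP{G}{K_2})\leq n$, then $\tw{G}<n^{n^2}$.
\end{lemma}

\begin{proof}
Let $m:=\binom{n+1}{2}$. Suppose that $\tw{G}\geq n^{n^2}$, which is at least $(n+1)n^{m-1}$. Lemma~\ref{lem:Linked} gives disjoint connected sets $X_1,\dots,X_{n+1}$, any two of which are joined by $n^{m-1}$ disjoint paths. Lemma~\ref{lem:Select} gives disjoint paths $Q_{ij}$ for $i<j$, where $Q_{ij}$ joins $X_i$ and $X_j$. Then the sets
$$\big(X_i\times\{1\}\big)\cup\bigcup_{j>i}\big(V(Q_{ij})\times\{2\}\big)\qquad(i\in[n+1])$$
are the branch sets of a $K_{n+1}$-minor in \CP{G}{K_2}, a contradiction.
\end{proof}

\section{Product of Two Large Graphs}
\label{sec:Large}

An \emph{$n$-fork} in a graph consists of an edge $rs$ and connected sets $A$ and $B$, each with at least $n$ vertices, such that $A\cap B=\{r\}$ and $s\notin A\cup B$. This is essentially what Wood calls a balance of order $n-1$. We show that a fork in one factor gives a large clique minor whenever the other factor is large, and that a large graph with no fork has small hangover.

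The minor is obtained by weaving $n$ sets back and forth across $r$. This idea is taken from \cite[Theorem~9.1]{Wood}, where it is traced to Seese and Wessel \cite{SW}. The case of many leaves below is the star construction of \cite[Lemma~5.1]{Wood}, and downward paths are counted in a similar way in \cite{DMWW}. What shortens the proof is that the weaving depends only on depth, so we never need to know how the paths are attached to one another.

\begin{lemma}
\label{lem:Fork}
Let $n\geq2$, and let $G$ and $H$ be connected graphs. If $\verts{G}\geq2n^2-n$ and $H$ has an $n$-fork, then $\eta(\CP{G}{H})\geq n+1$.
\end{lemma}

\begin{proof}
Let $(A,B,r,s)$ be the fork, and let $y_n:=r$. Grow a connected set from $r$ inside $A$, one vertex at a time, to obtain $y_{n-1},\dots,y_1$. Do the same inside $B$ to obtain $y_{n+1},\dots,y_{2n-1}$. Then every interval of the sequence $y_1,\dots,y_{2n-1}$ that contains $r$ is connected.

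Let $T$ be a rooted spanning tree of $G$, and call a vertex with no child a \emph{leaf}. If $T$ has $n$ leaves $x_1,\dots,x_n$, then Lemma~\ref{lem:Cross} applies to the sets $\{x_i\}\times V(H)$ and $(V(G)\setminus\{x_1,\dots,x_n\})\times\{y_j\}$, for $i,j\in[n]$. So assume that $T$ has at most $n-1$ leaves.

A vertex that is not the top of a downward path on $n$ vertices is among the last $n-1$ vertices of a path from the root to a leaf. There are at most $(n-1)^2$ such vertices, so at least $n^2$ vertices are tops. Some $n$ of these have the same depth $\rho$ modulo $n$. Let $Q_1,\dots,Q_n$ be downward paths on $n$ vertices starting at them. These paths are disjoint, since from any vertex of $Q_j$ we recover its top by walking upwards until the depth is $\rho$ modulo $n$.

Label the depths periodically by $1,2,\dots,n,n,\dots,2,1$, with a period starting at depth $\rho$. Let $f(v)$ be the label of the depth of $v$. Then $f$ changes by at most $1$ along each edge of $T$, and takes every value in $[n]$ on each $Q_j$.

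For $p\in[n]$, divide $y_1,\dots,y_{2n-1}$ into $n$ intervals, all singletons except the $p$-th. The $i$-th interval is
$$I_i(p):=\begin{cases}
\{y_i\} & \text{if }p>i,\\
\{y_i,\dots,y_{i+n-1}\} & \text{if }p=i,\\
\{y_{i+n-1}\} & \text{if }p<i.
\end{cases}$$
Each $I_i(p)$ is connected, and $r\in I_i(i)$. If $|p-q|\leq1$, then $I_i(p)$ and $I_i(q)$ both contain $y_i$ or both contain $y_{i+n-1}$. As shown in Figure~\ref{fig:Weave}, for $i,j\in[n]$ let
$$X_i:=\bigcup_{v\in V(G)}\{v\}\times I_i(f(v))\qquad\text{and}\qquad Y_j:=V(Q_j)\times\{s\}\enspace.$$
These $2n$ sets are disjoint, and each $Y_j$ is connected. Each $X_i$ is connected, because its part over each vertex of $T$ is connected, and its parts over the two ends of an edge of $T$ are adjacent. Finally, $Q_j$ has a vertex $v$ with $f(v)=i$, and $(v,r)\in X_i$ is adjacent to $(v,s)\in Y_j$. The result follows from Lemma~\ref{lem:Cross}.
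\end{proof}

\begin{figure}[htb]
$$\begin{array}{r|ccc|ccc|ccc|}
 & \multicolumn{3}{c|}{Q_1} & \multicolumn{3}{c|}{Q_2} & \multicolumn{3}{c|}{Q_3}\\
f & 1&2&3&3&2&1&1&2&3\\\hline
y_5 & 3&3&3&3&3&3&3&3&3\\
y_4 & 2&2&3&3&2&2&2&2&3\\
r=y_3 & \mathbf{1}&\mathbf{2}&\mathbf{3}&\mathbf{3}&\mathbf{2}&\mathbf{1}&\mathbf{1}&\mathbf{2}&\mathbf{3}\\
y_2 & 1&2&2&2&2&1&1&2&2\\
y_1 & 1&1&1&1&1&1&1&1&1\\\hline
\end{array}$$
\caption{The case $n=3$, over a downward path of $T$. An entry $i$ marks a vertex of $X_i$. Each $Y_j$ is adjacent to the three bold entries in its block.}
\label{fig:Weave}
\end{figure}

\begin{lemma}
\label{lem:NoFork}
Let $n\geq2$, and let $H$ be a connected graph with at least $6n-3$ vertices and no $n$-fork. Then $H$ is a cycle, or $H$ has a clean path $P$ with more than $2n$ vertices such that every component of $H-E(P)$ has at most $2n$ vertices. In particular, $\hang{H}\leq2n$.
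\end{lemma}

\begin{proof}
Let $T$ be a spanning tree of $H$. Call a path $(v_1,\dots,v_m)$ in $T$ with $m\geq2$ \emph{central} if, when its edges are deleted from $T$, the components containing $v_1$ and $v_m$ each have at least $n$ vertices.

First we show that a central path exists. Root $T$, and let $r$ be a deepest vertex with at least $n$ descendants, counting itself. If at least $n$ vertices are not descendants of $r$, then the edge above $r$ is central. Otherwise every component of $T-r$ has at most $n-1$ vertices. Reserve one component to provide a neighbour $s$ of $r$. Starting from $A=\{r\}$, add other components until $|A|\geq n$, so that $|A|\leq2n-2$. The remaining components together with $r$ form a set $B$ with $|B|\geq n$. This is an $n$-fork, a contradiction.

Let $(v_1,\dots,v_m)$ be a longest central path, and let $L\ni v_1$ and $R\ni v_m$ be the vertex sets of the two components in the definition. Put
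$$L_i:=L\cup\{v_1,\dots,v_i\}\qquad\text{and}\qquad R_i:=R\cup\{v_i,\dots,v_m\}\enspace.$$
The following three claims hold because each excluded situation gives an $n$-fork $(A,B,r,s)$.
\begin{enumerate}
\item \emph{The sets $L$, $R$ and $\{v_2,\dots,v_{m-1}\}$ partition $V(H)$.} Otherwise some $v_i$ with $1<i<m$ has a third neighbour $s$ in $T$, giving the fork $(L_i,R_i,v_i,s)$.
\item \emph{$|L|,|R|\leq2n-2$.} Let $s\in L$ be a neighbour of $v_1$ in $T$, and let $C$ be the vertex set of the component of $T-v_1$ containing $s$. Then $|C|\leq n-1$, as otherwise $(s,v_1,\dots,v_m)$ is central. Also $|L\setminus C|\leq n-1$, as otherwise $(L\setminus C,R_1,v_1,s)$ is a fork. The argument for $R$ is the same.
\item \emph{If $3\leq i\leq m-2$ then $v_i$ has degree $2$ in $H$.} Otherwise, by (1), $v_i$ has a neighbour in $L_{i-2}$ or in $R_{i+2}$, say the latter. This gives the fork $(L_i,\{v_i\}\cup R_{i+2},v_i,v_{i+1})$.
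\end{enumerate}

Let $P:=(v_2,\dots,v_{m-1})$. By (1) and (2), $P$ has at least $2n+1$ vertices. If every edge of $P$ is a bridge, then $P$ is clean by (3). The components of $H-E(P)$ are then $L_2$, $R_{m-1}$ and single vertices, and we are done by (2).

Otherwise, take a shortest cycle through a non-bridge edge of $P$. This cycle is induced, and it contains $P$ by (3). If it is not all of $H$, then some vertex $r$ on it has a neighbour $s$ off it. The two arcs on $n$ vertices that start at $r$ then complete an $n$-fork. Hence $H$ is a cycle.
\end{proof}

\section{Product of Graphs with Bounded Hangover}
\label{sec:Hang}

We now turn to the upper bound. The contraction step in the next proof is that of Joret and Wood \cite[Lemma~3.3]{JW}. With only two faces involved, the remainder of their argument can be replaced by the deletion of two vertices.

\begin{lemma}
\label{lem:TwoFaces}
Let $\pi$ be a projection of width $w$ from a graph $M$ to a plane graph $\Gamma$. Let $D$ be the set of vertices on one or two given faces of $\Gamma$. If every vertex outside $D$ has at most one preimage, then $\eta(M)\leq5w+4$.
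\end{lemma}

\begin{proof}
Add new vertices $\alpha$ and $\beta$ to $\Gamma$, and join each vertex of $D$ to exactly one of them, so that the resulting graph $\Gamma^+$ is planar. Let $U:=\pi^{-1}(D)$, and consider the branch sets of a $K_t$-minor in $M$. Since $M-U$ is isomorphic to a subgraph of $\Gamma$, at most four branch sets avoid $U$. Discard them.

If a remaining branch set is not contained in $U$, then it contains adjacent vertices $x\in U$ and $y\notin U$. Contract $y$ into $x$ in $M$, and contract $\pi(y)$ into $\pi(x)$ in $\Gamma$. Since $y$ was the only preimage of $\pi(y)$, the map $\pi$ remains a projection of width $w$. Repeat until the branch sets lie in $U$, and then delete all vertices outside $U$ and $D$. We obtain a projection of width $w$ from a graph with Hadwiger number at least $t-4$ to a graph $\Gamma'$ with vertex set $D$. By \eqref{eqn:Project}, it suffices to show that $\tw{\Gamma'}\leq4$.

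Together with $\alpha$, $\beta$ and their edges, $\Gamma'$ is a minor of $\Gamma^+$, and so is planar. If no edge of $\Gamma'$ joins a neighbour of $\alpha$ to a neighbour of $\beta$, then each component of $\Gamma'$ is completely joined to $\alpha$ or to $\beta$, and so is outerplanar. If $uv$ is such an edge, then contracting the path $(\alpha,u,v,\beta)$ gives a vertex completely joined to $\Gamma'-\{u,v\}$, which is therefore outerplanar. In both cases $\tw{\Gamma'}\leq4$.
\end{proof}

Let $h\geq1$. An \emph{$h$-spine} of a connected graph $G$ is $G$ itself if $G$ is a cycle. Otherwise it is a clean path $G^*$ such that every component of $G-E(G^*)$ has at most $h$ vertices. A spine exists whenever $\hang{G}\leq h$. Each component of $G-E(G^*)$ contains exactly one vertex of $G^*$. Mapping the component to that vertex is a projection of width $h$ from $G$ to $G^*$, in which only an endpoint of a path can have more than one preimage. Given $h$-spines of $G$ and $H$, we apply these maps coordinatewise to obtain a projection
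\begin{equation}
\label{eqn:Spine}
\pi:V(\CP{G}{H})\to V(\CP{G^*}{H^*})
\end{equation}
of width $h^2$. It has width $h$ if one of the spines is a cycle.

\begin{lemma}
\label{lem:Hang}
If $G$ and $H$ are connected graphs with hangover at most $h$, where $h\geq1$, then $\eta(\CP{G}{H})\leq5h^2+4$.
\end{lemma}

\begin{proof}
If $G$ and $H$ are both cycles, then \CP{G}{H} is toroidal and $\eta(\CP{G}{H})\leq7$. Otherwise \CP{G^*}{H^*} is a planar or cylindrical grid. In the projection \eqref{eqn:Spine}, every vertex with more than one preimage lies on the outerface of the planar grid, or on one of the two end faces of the cylindrical grid. Now apply Lemma~\ref{lem:TwoFaces}.
\end{proof}

\section{Rough Structural Characterisation Theorem}

Two parameters are \emph{tied} if each is bounded by a function of the other. We can now prove Wood's theorem.

\begin{theorem}
\label{thm:Main}
For connected graphs $G$ and $H$, each with at least one edge, $\eta:=\eta(\CP{G}{H})$ is tied to
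\begin{align*}
\mu:=\min\big\{&\max\{\tw{G},\verts{H}\},\ \max\{\verts{G},\tw{H}\},\\
&\max\{\hang{G},\hang{H}\}\big\}\enspace.
\end{align*}
Specifically, $\eta\leq5\mu^2+9$ and $\mu\leq\eta^{\eta^2}$.
\end{theorem}

\begin{proof}
First we bound $\eta$. If $\tw{G}\leq\mu$ and $\verts{H}\leq\mu$, then \eqref{eqn:Project}, applied to the first coordinate, gives $\eta\leq\mu(\mu+1)$. The second case is symmetric. If both hangovers are at most $\mu$, then Lemma~\ref{lem:Hang} with $h=\max\{\mu,1\}$ gives $\eta\leq5\mu^2+9$.

Now we bound $\mu$. Let $n:=\eta$. Since \CP{G}{H} contains a $4$-cycle, $n\geq3$. Since it contains \CP{G}{K_2} and \CP{K_2}{H}, Lemma~\ref{lem:Treewidth} shows that both factors have treewidth less than $n^{n^2}$. So we are done if some factor has fewer than $2n^2-n$ vertices. Otherwise neither factor has an $n$-fork, by Lemma~\ref{lem:Fork}. Since $2n^2-n\geq6n-3$, Lemma~\ref{lem:NoFork} shows that both hangovers are at most $2n$.
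\end{proof}

Only Lemma~\ref{lem:Treewidth} contributes more than a quadratic bound. Reed and Wood \cite{RW} proved that $\eta(\CP{G}{K_2})\leq n$ implies $\tw{G}=\mathcal{O}(n^4\sqrt{\log n})$. Using their result in place of that lemma gives $\mu=\mathcal{O}(\eta^4\sqrt{\log\eta})$.

The description of products of large graphs follows from the same lemmas, with the choice of bags from \cite[Lemma~9.8]{Wood}.

\begin{theorem}
\label{thm:Grids}
Let $c$ be an integer, and let $G$ and $H$ be connected graphs, each with at least one edge and at least $2c^2-c$ vertices. If $\eta(\CP{G}{H})\leq c$, then \CP{G}{H} is:
\begin{itemize}
\item a planar grid whose outerface carries a vortex of width at most $8c^2$,
\item a cylindrical grid whose two end faces each carry a vortex of width at most $4c$, or
\item a toroidal grid.
\end{itemize}
\end{theorem}

\begin{proof}
As above, $c\geq3$. By Lemmas~\ref{lem:Fork} and~\ref{lem:NoFork}, the factors have $2c$-spines $G^*$ and $H^*$, each with more than $2c$ vertices. If both are cycles, then \CP{G}{H} is a toroidal grid. Otherwise $\Gamma:=\CP{G^*}{H^*}$ is a planar or cylindrical grid, and is an induced subgraph of \CP{G}{H}. The outerface, or each end face, of $\Gamma$ is bounded by an induced cycle $(u_1,\dots,u_k)$. With $\pi$ as in \eqref{eqn:Spine}, let $S_i:=\pi^{-1}(\{u_i,u_{i+1}\})$, where indices are modulo $k$.

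A vertex outside $\Gamma$ has a coordinate that is off its spine. In that coordinate, the vertex and all its neighbours project to the same endpoint of the spine. So they all project into one of the boundary cycles, and each edge at the vertex lies within some $S_i$. Each vertex of a bag lies in exactly two consecutive bags. The bags thus form vortices, of width at most $2(2c)^2$ in the planar case and $2(2c)$ in the cylindrical case.
\end{proof}

\end{document}
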